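# Min-max theory and Ginzburg–Landau solutions with prescribed degree on simply connected domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Ginzburg–Landau equation with semi-stiff boundary conditions has infinitely many solutions of each prescribed degree, on every smooth bounded simply connected planar domain and for every value of the parameter. The solutions come from a min-max argument on chains of boundary bubbles of alternating signs. The attraction between a bubble and its conjugate overcomes the cost of the potential, and produces a critical level strictly between two consecutive bubbling levels.

*Key Words:* Ginzburg–Landau equation, Semi-stiff boundary conditions, Bubbling, Min-max methods.

**MSC 2020:** 35Q56, 35J50, 35J57, 58E05.

## 1 Introduction

Let $\Omega\subset\mathbb C$ be a smooth bounded simply connected domain, and let $\varepsilon>0$ and $d\in\mathbb Z$. We study the *Ginzburg–Landau energy*
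$$E(u)=\frac12\int_\Omega|\nabla u|^2+\frac1{4\varepsilon^2}\int_\Omega(1-|u|^2)^2$$
on the class
$$\mathcal I_d=\{u\in H^1(\Omega;\mathbb C):\ |u|=1\text{ on }\partial\Omega,\ \deg(u,\partial\Omega)=d\}.$$
A map $u\in\mathcal I_d$ is a *critical point* if $E$ is stationary at $p=0$ along $u+pv$ and $e^{ip\psi}u$, for all $v\in H^1_0(\Omega;\mathbb C)$ and $\psi\in C^\infty(\overline\Omega;\mathbb R)$. This is the weak form of the *semi-stiff problem*
$$\begin{cases}-\Delta u=\varepsilon^{-2}(1-|u|^2)u&\text{in }\Omega,\\ |u|=1,\quad u\wedge\partial_\nu u=0&\text{on }\partial\Omega,\\ \deg(u,\partial\Omega)=d.\end{cases}\tag{GL}$$

The degree is not continuous under weak $H^1$ convergence, since vortices can escape through the boundary as bubbles of energy $\pi$. In fact $\inf_{\mathcal I_d}E=\pi|d|$, and the infimum is never attained if $d\ne0$, see [BMRS14]. On multiply connected domains there can be minimizers [BM06], and there are local minimizers for small $\varepsilon$ [BR10], [DS09]. On a disc, radial symmetry gives a solution of each degree.

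For general simply connected domains, two regimes have been treated. Berlyand, Mironescu, Rybalko and Sandier [BMRS14] found a mountain pass solution for $d=1$ and *large* $\varepsilon$, when the min-max level is close to $\pi$. Lamy and Mironescu [LM14] obtained solutions for *small* $\varepsilon$ under non-degeneracy assumptions, which for $d=1$ hold on generic domains. To our knowledge, solvability for arbitrary $\Omega$ and $\varepsilon$ has remained open for every $d\neq0$. We settle this question.

**Theorem 1.1.** *Let $\Omega\subset\mathbb C$ be a smooth bounded simply connected domain, let $\varepsilon>0$ and let $d\in\mathbb Z$. For every sufficiently large even integer $k$, problem (GL) has a solution $u_k$ with*
$$E(u_k)=\pi(k+|d|)+\exp\Big(-\frac{\pi^2\varepsilon^2k^2}{|\partial\Omega|^2}+O(k^{3/2})\Big).$$
*In particular, $E$ has infinitely many critical values in every class $\mathcal I_d$.*

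**Remark 1.2.** (a) No symmetry, convexity or non-degeneracy is assumed. The theorem also gives non-constant solutions of degree zero.

(b) The potential is essential for multiplicity. For $\varepsilon=\infty$, all critical points in $\mathcal I_d$ have energy $\pi|d|$ [BMRS14].

(c) Our solutions have large energy. We do not decide whether the mountain pass level of [BMRS14] is attained for all $\varepsilon$.

The type of critical level we seek is suggested by the work of Freguglia, Malchiodi and Malizia [FMM25] on the Yamabe problem for conical four-manifolds. There, minimization can fail because the self-interaction of a singular bubble has the wrong sign. They look instead for a min-max level strictly between two consecutive bubbling levels. To stay under the upper one, they pair a bubble with its image under an involution. The pair always costs less than two separate bubbles, and the gain is inverse-quadratic in the distance.

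In our problem complex conjugation plays a similar role. A boundary bubble of size $t$ has energy $\pi+O(t^2\log\frac1t)$, with a positive correction. A bubble and a conjugate bubble at distance $\lambda$ gain an amount of order $t^2/\lambda^2$. For $k$ equally spaced bubbles of alternating signs, and $|\partial\Omega|=2\pi$, the energy is approximately
$$\pi k+2\pi k\,t^2\Big(\varepsilon^{-2}\log\frac1t-\frac{k^2}8\Big).$$
As $t$ grows, this quantity rises slightly above $\pi k$ and then falls below it.

Two further points need care. First, a Palais–Smale sequence at the resulting level could lose some of its bubbles and change degree. We therefore run the min-max argument, in deformation form, after a finite-dimensional reduction. Second, an alternating chain of simple bubbles has degree zero. We obtain degree $d$ by giving degree two to $|d|$ of the bubbles. These do not degenerate, thanks to the inequality $\log2>2/3$, see Lemma 2.3.

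The idea of using many bubbles to make their interaction dominant goes back to Bahri and Coron [BC88]. Reductions with the number of bubbles as the large parameter were used under symmetry in [WWY10], and in [VW19], where the scale is also exponentially small. A non-symmetric version for the nonlinear Schrödinger equation is in [dPWY15].

Section 2 contains the double-bubble identity and the analysis of single profiles. Section 3 concerns the interaction through the potential. In Section 4 we state the expansions of the reduced energy and deduce Theorem 1.1. These expansions are proved in Section 5.

## 2 Preliminary facts

### 2.1 The energy on the disc

By conjugation we may assume $d\ge0$. Dilating $\Omega$ and $\varepsilon$ by the same factor, we may also assume $|\partial\Omega|=2\pi$. A Riemann map $\varphi:\mathbb D\to\Omega$ turns the energy into
$$E(u)=\frac12\int_{\mathbb D}|\nabla u|^2+\frac14\int_{\mathbb D}w(1-|u|^2)^2,\qquad w=\varepsilon^{-2}|\varphi'|^2,$$
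with $w$ smooth and positive on $\overline{\mathbb D}$. Choose $\gamma:\mathbb R/2\pi\mathbb Z\to\mathbb S^1$ so that $\varphi\circ\gamma$ is a positive arclength parametrization. Then
$$w(\gamma)\,|\gamma'|^2=\varepsilon^{-2}.\tag{2.1}$$

For $g$ defined on $\mathbb S^1$, let $Pg$ be its harmonic extension and put $[g]=g(x)-g(y)$. The measure $d\mu=|dx||dy|/|x-y|^2$ on $\mathbb S^1\times\mathbb S^1$ is Möbius invariant, and
$$D(g):=\frac12\int_{\mathbb D}|\nabla Pg|^2=\frac1{4\pi}\iint|[g]|^2d\mu=\pi\sum_n|n||\hat g_n|^2.$$
If $|g|=1$, then $\deg g=\sum n|\hat g_n|^2$ [BN95]. Hence
$$D(g)=\pi\deg g+2\pi\sum_{n<0}|n||\hat g_n|^2.\tag{2.2}$$
In particular, a Blaschke product $B$ and its conjugate minimize $D$ in their degree classes, with value $\pi\deg B$.

For real $\psi$ set $\|\psi\|^2=2D(\psi)$. Let $\mathcal H$ be the space of pairs $(\psi,v)$, where $\psi\in H^{1/2}(\mathbb S^1;\mathbb R)$ has zero mean and $v\in H^1_0(\mathbb D;\mathbb C)$. Its squared norm is $\|\psi\|^2+\int|\nabla v|^2$. For a smooth map $g=e^{i\theta}$, with $\theta$ defined modulo $2\pi$, put
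$$\begin{aligned}\mathcal E_g(\psi,v)&=E\big(P(ge^{i\psi})+v\big)\\&=\frac1{2\pi}\iint(1-\cos[\theta+\psi])\,d\mu+\frac12\int|\nabla v|^2+\frac14\int w\big(1-|P(ge^{i\psi})+v|^2\big)^2.\end{aligned}\tag{2.3}$$
For $2\le q<\infty$, the Sobolev embeddings give
$$\iint|[\psi]|^qd\mu+\|\psi\|_{L^q}^q\le C_q\|\psi\|^q,$$
and $P$ maps $L^q(\mathbb S^1)$ to $L^q(\mathbb D)$. Thus $\mathcal E_g$ is smooth. On the unit ball, each of its derivatives of order at least two is bounded independently of $g$.

The expression (2.3) is invariant under $(\psi,v)\mapsto(\psi+c,e^{ic}v)$. Therefore the zero-mean condition creates no multiplier, and critical points of $\mathcal E_g$ on $\mathcal H$ give solutions of (GL) of degree $\deg g$.

The following identity resembles the double-bubble inequality of [FMM25].

**Lemma 2.1.** *For any two finite Blaschke products $B_+$ and $B_-$,*
$$D(B_+\overline{B_-})=\pi(\deg B_++\deg B_-)-\frac1{4\pi}\iint|[B_+]|^2\,|[B_-]|^2\,d\mu.$$

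*Proof.* Write $B_\pm=e^{i\theta_\pm}$ and $A_\pm=[\theta_\pm]$, so that $1-\cos A_\pm=\frac12|[B_\pm]|^2$. We have
$$(1-\cos(A_+-A_-))+(1-\cos(A_++A_-))=|[B_+]|^2+|[B_-]|^2-\tfrac12|[B_+]|^2|[B_-]|^2.$$
Integrate against $d\mu/2\pi$, and use that $B_+$, $B_-$ and $B_+B_-$ are Blaschke products. ∎

### 2.2 Bubble profiles

Let $\mathbb H=\{Z=X+iY:Y>0\}$. For $x\in\mathbb S^1$, the map
$$c_x(Z)=x\,\frac{1+iZ/2}{1-iZ/2}$$
sends $\mathbb H$ conformally onto $\mathbb D$, with $c_x(0)=x$ and $|c_x'(0)|=1$.

A *shape* of degree $n\in\{1,2\}$ is a monic polynomial $S$ of degree $n$ whose roots $\zeta_j$ lie in $\mathbb H$ and have sum $i$. The only shape of degree one is $S_*=Z-i$. Those of degree two, $Z^2-iZ+c$, form an open set $\mathcal S\subset\mathbb C$. Put
$$b_S(Z)=\prod_j\frac{Z-\zeta_j}{Z-\bar\zeta_j},\qquad m_S=1-|b_S|^2.$$
Uniformly on compact sets of shapes,
$$b_S=1-\frac{2i}Z+O(|Z|^{-2})\ \text{ at infinity},\qquad\Big|m_S-\frac{4Y}{|Z|^2}\Big|\le\frac C{|Z|(1+|Z|)}\ \text{ on }\mathbb H.\tag{2.4}$$

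Fix non-negative functions $\beta_l\in C_c^\infty((l,l+1))$ of integral one, for $0\le l\le4$. With $B_S=b_S\circ c_1^{-1}$, define
$$T_S(\psi)=\frac1{4\pi}\iint|[B_S]|^2[\psi]^2d\mu,\qquad\ell_l(\psi)=\int_{\mathbb R}(\psi\circ c_1)(\beta_l-\beta_0)\,dX.$$
Both are unchanged by adding constants to $\psi$, and both are continuous on $L^2(\mathbb S^1)$. Non-degeneracy of Blaschke products is known, see [DSW23]. We prove the version that we need.

**Lemma 2.2.** *For $S$ in a compact set of shapes of degree $n$, there are $c_0\in(0,1)$ and $C>0$ such that*
$$T_S(\psi)\le(1-c_0)\|\psi\|^2+C\sum_{l=1}^{2n}\ell_l(\psi)^2.$$
*Moreover, $(\ell_1,\dots,\ell_{2n})$ maps to a basis of $\mathbb R^{2n}$ the $2n$ variations of the phase of $b_S$ given by translation, dilation and change of shape.*

*Proof.* Computing the second variation of $D$ at $B_S$ from (2.3) and from (2.2) gives
$$\|\psi\|^2-T_S(\psi)=4\pi\sum_{j<0}|j|\,|\widehat{(B_S\psi)}_j|^2\ge0.$$
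If equality holds, $B_S\psi$ belongs to the Hardy space. Since $\psi$ is real, Schwarz reflection shows that $\psi\circ c_1=q/|S|^2$ on $\mathbb R$, where $q$ is a real polynomial of degree at most $2n$.

Suppose that such a $\psi$ is also annihilated by $\ell_1,\dots,\ell_{2n}$. After subtracting a constant, $\psi\circ c_1$ has the same form and vanishes somewhere in each of $2n+1$ disjoint intervals. Hence $\psi$ is constant.

If the stated inequality failed, there would be $S_j\to S$ and zero-mean functions $\psi_j\rightharpoonup\psi$ with $\|\psi_j\|=1$, $T_{S_j}(\psi_j)\to1$ and $\ell_l(\psi_j)\to0$. Compactness in $L^2$ would give $T_S(\psi)=1\ge\|\psi\|^2$ and $\ell_l(\psi)=0$. This contradicts the previous paragraph.

Translation, dilation and shape are coordinates on the monic polynomials of degree $n$ with roots in $\mathbb H$. A variation $\dot S$, of degree less than $n$, changes the phase by $2\operatorname{Im}(\dot S/S)$. This function has the form $q/|S|^2$ and tends to zero at infinity. It vanishes identically only if $\dot S=0$, because $S$ is coprime to its conjugate polynomial. The last assertion follows. ∎

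By (2.4), we can define the renormalized potential energy
$$V(S)=\lim_{R\to\infty}\Big(\frac1{8\pi}\int_{\mathbb H\cap\{|Z|<R\}}m_S^2-\log R\Big),$$
and the convergence has rate $O(1/R)$. Moreover,
$$8\pi\big(V(S)-V(S_*)\big)=\int_{\mathbb H}(m_S^2-m_{S_*}^2).$$
The integrand and its derivatives in $S$ are $O(|Z|^{-3})$ at infinity, so $V$ is smooth on $\mathcal S$.

**Lemma 2.3.** *There is a regular value $c$ of $V|_{\mathcal S}$ such that $\mathcal S_0=\{S\in\mathcal S:V(S)\ge c\}$ is a non-empty compact surface with boundary.*

*Proof.* Let $y_j=\operatorname{Im}\zeta_j$ and $b=\operatorname{Re}(\zeta_1-\zeta_2)$. Then $y_1+y_2=1$ and
$$m_S=m_1+m_2-m_1m_2,\qquad m_j=\frac{4y_jY}{|Z-\bar\zeta_j|^2}.$$
We integrate over the strip $0<Y<R$, using
$$\int_{\mathbb R}\frac{dX}{(X^2+A^2)((X-b)^2+A'^2)}=\frac{\pi(A+A')}{AA'(b^2+(A+A')^2)}.$$
Since $Y^2\le(Y+y_1)(Y+y_2)$, as $R\to\infty$ we get
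$$\int m_j^2=8\pi y_j^2\Big(\log\frac R{y_j}-\frac32\Big)+o(1),$$
$$\int m_1m_2\le8\pi y_1y_2\Big(\log2R-\frac12\log(1+b^2)\Big)+o(1).$$
From $0\le m_S\le m_1+m_2$ it follows that
$$V(S)-V(S_*)\le\sum_jy_j^2\log\frac1{y_j}+y_1y_2\big(3+2\log2-\log(1+b^2)\big).$$
Thus, for each $c>V(S_*)$, on $\{V\ge c\}$ the product $y_1y_2$ is bounded away from zero and $b$ is bounded. These sets are therefore compact.

Direct integration also gives $\int_{\mathbb H}m_j^3=6\pi y_j^2$ and $\int_{\mathbb H}m_j^4=\frac83\pi y_j^2$. For $S=(Z-i/2)^2$ we have $m_S^2=4m_1^2-4m_1^3+m_1^4$ with $y_1=1/2$. Hence
$$V(S)-V(S_*)=\log2-\frac23>0.$$
Sard's theorem now provides $c$. ∎

## 3 The interaction through the potential

Away from the bubbles, the modulus of our maps is governed by $L=-\Delta+2w$ with Dirichlet conditions. Let
$$\mathsf P_x(z)=\frac{1-|z|^2}{|z-x|^2},\qquad\rho_x=\mathsf P_x-2L^{-1}(w\mathsf P_x),\qquad K(x,y)=\int_{\mathbb D}w\,\mathsf P_x\,\rho_y\quad(x\ne y).$$

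**Lemma 3.1.** *The kernel $K$ is symmetric and smooth off the diagonal. Its derivatives along $\mathbb S^1$ satisfy*
$$|K(x,y)|\le C\big(1+\big|\log|x-y|\big|\big),\qquad|\partial_x^nK(x,y)|\le C_n|x-y|^{-n}\quad(n\ge1).$$
*The function $x\mapsto\int w\mathsf P_xL^{-1}(w\mathsf P_x)$ is smooth.*

*Proof.* Symmetry follows from that of $L^{-1}$. Since $\mathsf P_y\le2/|z-y|$ is bounded in $L^{3/2}$, the function $L^{-1}(w\mathsf P_y)$ is uniformly bounded. Also $L\rho_y=0$, and $\rho_y=0$ on $\mathbb S^1\setminus\{y\}$. Rescaled Schauder estimates give $|\nabla^n\rho_y|\le C_n|z-y|^{-1-n}$. The case $n=0$ yields the bound on $K$.

Put $r=|x-y|$. Take a cutoff $\chi$ at scale $r$, equal to one on $B_{r/4}(x)$ and supported in $B_{r/2}(x)$, and keep it fixed while differentiating. The derivative of $\mathsf P_x$ in $x$ is minus its angular derivative $\partial_\alpha$ in $z$. Integrating by parts on the support of $\chi$, we find
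$$|\partial_x^nK|\le\int\mathsf P_x\,|\partial_\alpha^n(\chi w\rho_y)|+C_n\int_{|z-x|>r/4}\frac{dz}{|z-x|^{n+1}|z-y|}\le C_nr^{-n}.$$

Finally, rotating both poles is equivalent to keeping them fixed and rotating $w$. Both integrals in the statement depend smoothly on such a rotation, which proves the smoothness assertions. ∎

**Lemma 3.2.** *Let $x_0\in\mathbb S^1$, let $0<a<1/2$, and let $S$ range in a compact set of shapes. Put*
$$B=b_S(c_{x_0}^{-1}/a),\qquad m=1-|B|^2,\qquad\delta(z)=\frac a{a+|z-x_0|}.$$
*Then*
$$|B-1|\le C\delta,\qquad|[B]|\le\frac Ca|x-y|\,\delta(x)\delta(y),\qquad\int_{\mathbb S^1}|B-1|^2=4\pi a+O(a^2),\tag{3.1}$$
$$|m-2a\mathsf P_{x_0}|\le\frac{Ca\,\delta(z)}{|z-x_0|}.\tag{3.2}$$
*Moreover, for a smooth function $R_0$ independent of $S$,*
$$\int_{\mathbb D}wm^2=8\pi w(x_0)a^2\Big(\log\frac1a+V(S)\Big)+a^2R_0(x_0)+O\Big(a^3\log\frac1a\Big).\tag{3.3}$$

*Proof.* If $z=c_{x_0}(Z)$, then $|z-x_0|\le|Z|$ and $\mathsf P_{x_0}(z)=2Y/|Z|^2$. So (2.4) gives (3.2) and the first bound in (3.1).

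A Möbius factor with zero $z_0$ has difference quotient of modulus $(1-|z_0|^2)/(|x-z_0||y-z_0|)$. This gives the second bound. For the third,
$$\int_{\mathbb S^1}|B-1|^2=4\pi\operatorname{Re}(1-B(0)),\qquad B(0)=b_S(2i/a)=1-a+O(a^2).$$

Let $W=(w\circ c_{x_0})|c_{x_0}'|^2$, so that $\int wm^2=\int_{\mathbb H}W\,m_S(Z/a)^2$. Write $W=w(x_0)\mathbf 1_{\{|Z|<1\}}+W_1$. The first summand gives the first term of (3.3), up to $O(a^3)$. For the second, $|W_1|\le C\min(|Z|,|Z|^{-4})$ and
$$\Big|m_S(Z/a)^2-\frac{16a^2Y^2}{|Z|^4}\Big|\le\frac{Ca^3}{|Z|^2(a+|Z|)}.$$
This proves (3.3) with $R_0(x_0)=16\int_{\mathbb H}W_1Y^2|Z|^{-4}$. ∎

## 4 The variational argument

From now on $k$ is a large even integer, $\lambda=2\pi/k$ and $N=k+d$. Constants $c,C>0$ may depend on $\Omega,\varepsilon,d$, but not on $k$.

### 4.1 Construction of the competitors

We use $k$ sites, indexed cyclically. Site $i$ has a position $s_i\in\mathbb R/2\pi\mathbb Z$, a size $h_i>0$ and a shape $S_i$ of degree $n_i$. We take $n_i=2$ for $i=2,4,\dots,2d$, and $n_i=1$ otherwise.

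Fix an open set $\mathcal S'$ with $\mathcal S_0\subset\mathcal S'\Subset\mathcal S$, and let $t=(h_1\cdots h_k)^{1/k}$. The *admissible set* $\mathcal A_k$ consists of the parameters $\omega=(s,h,S)$ for which the positions go once around the circle in cyclic order, the shapes of degree two lie in $\mathcal S'$, and
$$\frac\lambda2<s_{i+1}-s_i<2\lambda,\qquad\frac t2<h_i<2t,\qquad\frac{\varepsilon^2k^2}{16}<\log\frac1t<\frac{\varepsilon^2k^2}4.$$
For $\omega\in\mathcal A_k$ put
$$x_i=\gamma(s_i),\qquad a_i=h_i|\gamma'(s_i)|,\qquad\tau_i(Z)=c_{x_i}(a_iZ),\qquad B_i=b_{S_i}\circ\tau_i^{-1}.$$
Our competitor is the boundary map
$$g_\omega=B_+\overline{B_-},\qquad B_+=\prod_{i\text{ even}}B_i,\qquad B_-=\prod_{i\text{ odd}}B_i,$$
which has degree $d$.

**Notation.** We write $A\lesssim B$, or $A=O_*(B)$, if $|A|\le Ck^CB$. Thus $\log(1/t)\lesssim1$, while $O_*(t^q)\to0$ as $k\to\infty$ for every $q>0$.

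The next three propositions are proved in Section 5.

**Proposition 4.1.** *For $k$ large, there is a smooth function $\Phi:\mathcal A_k\to\mathbb R$ such that every critical point $\omega$ of $\Phi$ gives a solution of (GL) with energy $\Phi(\omega)$.*

**Proposition 4.2.** *This function satisfies $\Phi=\pi N+2\pi F+O_*(t^{9/4})$, where $F=F_0+F_1$ and*
$$F_0=\varepsilon^{-2}\sum_ih_i^2\log\frac1{h_i}-\sum_{i<j,\ j-i\text{ odd}}h_ih_j\,f(s_j-s_i),\qquad f(s)=\frac1{\sin^2(s/2)},$$
$$F_1=\sum_ih_i^2\big(\varepsilon^{-2}V(S_i)+R(s_i)\big)+\sum_{i\ne j}h_ih_j\,\kappa_{ij}(s_i,s_j).$$
*Here $R$ is a fixed smooth function. The kernels $\kappa_{ij}$ depend only on the parity of $i-j$, are symmetric, and satisfy the bounds of Lemma 3.1.*

**Proposition 4.3.** *Use $s_i$, $\log h_i$ and the real and imaginary parts of the shapes as coordinates. Suppose that the $k^{-2}$-neighborhood of $\omega$ lies in $\mathcal A_k$. Then every first partial derivative of $\Phi-2\pi F$ at $\omega$ is $O_*(t^{17/8})$.*

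### 4.2 The uniform chain

We measure the deviation from equal sizes and equal spacing by writing
$$h_i=te^{\eta_i},\qquad s_i=\bar s+\lambda(i+\xi_i),\qquad\sum\eta_i=\sum\xi_i=0.$$
Let $\mathcal U$ be the space of these pairs $U=(\eta,\xi)$, with norm
$$|U|^2=\sum_i\eta_i^2+\sum_i(\xi_{i+1}-\xi_i)^2.$$
Define $\Lambda$ by $\log(1/t)=\varepsilon^2(k^2/8+\Lambda)$. Then
$$t^{-2}F_0=k^2G(U)+\sum_ie^{2\eta_i}(\Lambda-\varepsilon^{-2}\eta_i),\tag{4.1}$$
where
$$G(U)=\frac18\sum_ie^{2\eta_i}-\frac1{2k^2}\sum_i\sum_ne^{\eta_i+\eta_{i+n}}f\big(\lambda(n+\xi_{i+n}-\xi_i)\big).$$
In this subsection, $n$ runs over the odd integers between $0$ and $k$.

**Lemma 4.4.** *We have $G(0)=0$ and, for $|U|\le1/4$,*
$$|\nabla G(U)-QU|\le C|U|^2,$$
*where $Q$ is a symmetric operator on $\mathcal U$ whose eigenvalues have modulus in $[c,C]$.*

*Proof.* The identity $\sum_{j=1}^{k-1}\sin^{-2}(\pi j/k)=(k^2-1)/3$, applied to $k$ and to $k/2$, gives $\sum_nf(\lambda n)=k^2/4$. Hence $G(0)=0$ and the $\eta$-derivatives vanish at $0$. The $\xi$-derivatives vanish by cyclic symmetry.

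Count each pair of sites with its cyclic distance $n\le k/2$, and put $\bar e_{i,n}=(\xi_{i+n}-\xi_i)/n$. The corresponding term of $G$ is a function of $(\eta_i,\eta_{i+n},\bar e_{i,n})$ whose derivatives up to order three are bounded by $C/n^2$. Since $\bar e_{i,n}$ is an average of consecutive differences, $\sum_i\bar e_{i,n}^2\le|U|^2$. Summing first in $i$ and then in $n$, we see that the second and third differentials of $G$ are bounded independently of $k$.

It remains to bound the inverse of $Q=\nabla^2G(0)$. With $f,f',f''$ evaluated at $\lambda n$,
$$\langle QU,U\rangle=\frac1{2k^2}\sum_{i,n}\Big(f\,(\eta_i-\eta_{i+n})^2-2\lambda f'\,(\eta_i+\eta_{i+n})(\xi_{i+n}-\xi_i)-\lambda^2f''\,(\xi_{i+n}-\xi_i)^2\Big).$$
Apply the discrete Fourier transform. Frequency zero is absent, and by conjugation it suffices to consider frequencies $\alpha\in(0,\pi]$. Put $\sigma=|e^{i\alpha}-1|$, which is comparable to $\alpha$. In the orthonormal coordinates $(\hat\eta,\sigma\hat\xi)$, the operator $Q$ is a Hermitian $2\times2$ matrix. Its diagonal entries are $q_1$ and $-q_3$, and its off-diagonal entries have modulus $|q_2|$, where
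$$q_1=\frac1{k^2}\sum_nf\,(1-\cos n\alpha),\qquad q_2=-\frac\lambda{k^2\sigma}\sum_nf'\sin n\alpha,\qquad q_3=\frac{\lambda^2}{k^2\sigma^2}\sum_nf''\,(1-\cos n\alpha).$$

Since $f,f''>0$, the terms with $n=1$ give $q_1\ge c\alpha^2$ and $q_3\ge c$. In $q_2$, the terms $n$ and $k-n$ are equal. For $n\le k/2$ we have $0\le-\lambda k^{-2}f'(\lambda n)\le Cn^{-3}$, and this quantity is at least $c$ for $n=1$. Among these terms, those with $n\le\pi/\alpha$ are non-negative, and the others contribute $O(\alpha)$ to $q_2$. Hence $q_2\ge c$ for $\alpha\le\alpha_0$, with $\alpha_0>0$ independent of $k$.

The determinant therefore has modulus $q_1q_3+q_2^2\ge c$ at every frequency. As the entries are bounded, the lemma follows. ∎

### 4.3 Proof of Theorem 1.1

Let $\mathcal U=\mathcal U_+\oplus\mathcal U_-$ be the splitting into the positive and negative spectral subspaces of $Q$. Let $\mathcal B_\pm\subset\mathcal U_\pm$ be the closed balls of radius $\varrho=k^{-1/4}$. In the variables $(\bar s,U_+,U_-,\Lambda,S)$, define
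$$\mathcal Z=\mathcal B_-\times[-k^{3/2},k^{3/2}]\times\mathcal S_0^{\,d},$$
$$\mathcal N=(\mathbb R/2\pi\mathbb Z)\times\mathcal B_+\times\mathcal Z,\qquad\mathcal N^-=(\mathbb R/2\pi\mathbb Z)\times\mathcal B_+\times\partial\mathcal Z.$$
The set $\mathcal Z$ is our min-max family. For $k$ large, Proposition 4.3 applies at every point of $\mathcal N$.

Put $\mathcal R=(\Phi-\pi N)/2\pi-F_0$. The kernel bounds and Proposition 4.3 give
$$|h_i\partial_{h_i}\mathcal R|\le Ckt^2,\qquad|\partial_{s_i}\mathcal R|\le Ckt^2\log k.\tag{4.2}$$
Every $U\in\mathcal U$ satisfies $\sum|\eta_i|\le\sqrt k\,|U|$ and $\max|\xi_i|\le\sqrt k\,|U|$. Hence $|\nabla_U\mathcal R|\le Ct^2k^{3/2}\log k$.

Since variations of $\eta$ have zero sum, the gradient on $\mathcal U$ of the last term in (4.1) is at most $Ck^{3/2}|U|$. By Lemma 4.4, on $\mathcal N$ we obtain
$$\frac{\nabla_U\Phi}{2\pi t^2k^2}=QU+O(k^{-1/2}\log k)=QU+o(\varrho).\tag{4.3}$$
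Using (4.1), (4.2) and Proposition 4.3, we also get
$$\frac{t\,\partial_t\Phi}{2\pi t^2}=2\Lambda\sum_ie^{2\eta_i}+O(k^2),\qquad\nabla_{S_i}\Phi=2\pi\varepsilon^{-2}h_i^2\,\nabla V(S_i)+o(t^2).\tag{4.4}$$

For $k$ large, each face of $\mathcal N$ therefore carries a direction in which $\Phi$ strictly decreases:

- on $|U_+|=\varrho$, the inward direction $-U_+$;
- on $|U_-|=\varrho$, the outward direction $U_-$;
- on $\Lambda=\pm k^{3/2}$, the outward direction $\mp t\,\partial_t$;
- on $S_i\in\partial\mathcal S_0$, the outward direction $-\nabla V(S_i)$.

Each of these directions is tangent to the other faces that it meets.

Suppose that $\Phi$ has no critical point in $\mathcal N$. At an interior point choose any direction of strict decrease. At a boundary point choose the sum of the above directions over the faces containing it. A partition of unity yields a smooth vector field along which $\Phi$ has negative derivative. It points strictly inward across the first face and strictly outward across the others.

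By compactness, every trajectory leaves $\mathcal N$ in finite time. It does so when it first meets $\mathcal N^-$, and transversality makes the exit time continuous. This is Ważewski's argument, see [Con78]. It follows that $\mathcal N$ deformation retracts onto $\mathcal N^-$. This is impossible, because the fundamental class of $(\mathcal Z,\partial\mathcal Z)$ is non-zero in $H_*(\mathcal N,\mathcal N^-;\mathbb Z_2)$.

Thus $\Phi$ has a critical point in $\mathcal N$, and Proposition 4.1 gives a solution $u_k$ of degree $d$. At this point, Proposition 4.3 yields
$$2F-\varepsilon^{-2}\sum_ih_i^2=\sum_ih_i\partial_{h_i}F=O_*(t^{17/8}).$$
By Proposition 4.2,
$$E(u_k)-\pi N=\pi\varepsilon^{-2}kt^2(1+o(1))=\exp\Big(-\frac{\varepsilon^2k^2}4+O(k^{3/2})\Big).$$
Undoing the normalization $|\partial\Omega|=2\pi$ gives the stated formula. ∎

## 5 Expansions of the energy

Write $g=g_\omega=e^{i\theta}$ and $u_0=Pg$. Let $G_i=B_i$ for even $i$ and $G_i=\overline{B_i}$ for odd $i$. Put
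$$m_i=1-|B_i|^2,\qquad M=\sum_im_i,\qquad e_i=|[B_i]|,\qquad\delta_i(z)=\frac t{t+|z-x_i|},\qquad\delta_{ij}=\delta_i+\delta_j.$$
We have $\|\delta_i\|_{L^q(\mathbb S^1)}\lesssim t^{1/q}$ for $q\ge1$, and $\|\delta_i\|_{L^q(\mathbb D)}\lesssim t^{2/q}$ for $q\ge2$. Distinct sites are at distance at least $c/k$. So (3.1) gives, for $i\ne j$,
$$\delta_i\delta_j\lesssim t\,\delta_{ij},\qquad\frac{e_ie_j}{|x-y|^2}\lesssim\delta_{ij}(x)\,\delta_{ij}(y).\tag{5.1}$$
For unimodular numbers $z_i$, telescoping the product gives
$$\begin{aligned}\Big|\prod z_i-1-\sum(z_i-1)\Big|&\le\sum_{i<j}|z_i-1||z_j-1|,\\ \Big|\,\big|\textstyle\prod z_i-1\big|^2-\displaystyle\sum|z_i-1|^2\Big|&\le2\sum_{i<j}|z_i-1||z_j-1|.\end{aligned}\tag{5.2}$$

### 5.1 Proof of Proposition 4.1

**First variation.** By (5.1) and (5.2), $g=1+\sum(G_i-1)+r$, where $\|r\|_\infty\lesssim t$ and $\|r\|_{L^2}\lesssim t^{3/2}$. The $G_i$ are harmonic, so $u_0=1+\sum(G_i-1)+Pr$. Expanding $|u_0|^2$, we obtain on $\mathbb D$
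$$\|u_0-1\|_{L^4}\lesssim t^{1/2},\qquad\|M\|_{L^2}\lesssim t,\qquad\big\|1-|u_0|^2-M\big\|_{L^2}\lesssim t^{3/2}.\tag{5.3}$$
Denote by a dot the real scalar product of $\mathbb C$. Since $\psi$ is real,
$$u_0\cdot P(ig\psi)=(u_0-1)\cdot P(ig\psi)+\operatorname{Re}P(i(g-1)\psi).$$
Hölder's inequality then gives
$$\|u_0\cdot P(ig\psi)\|_{L^2}\lesssim t^{1/4}\|\psi\|,\qquad\|u_0\cdot v-\operatorname{Re}v\|_{L^2}\lesssim t^{1/2}\|\nabla v\|_{L^2}.\tag{5.4}$$

The first variation of the first term in (2.3) is $\frac1{2\pi}\iint\sin[\theta]\,[\psi]\,d\mu$. The corresponding expression for each $G_i$ vanishes. Subtract these expressions and apply (5.2) with $z_i=G_i(x)\overline{G_i(y)}$. By (5.1), the result is
$$\lesssim\sum_{i<j}\iint\delta_{ij}(x)\delta_{ij}(y)\,|[\psi]|\,|dx||dy|\lesssim t^{7/4}\|\psi\|.$$
The first variation of the potential is $-\int w(1-|u_0|^2)\,u_0\cdot(P(ig\psi)+v)$. By (5.3) and (5.4),
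$$d\mathcal E_g(0)(\psi,v)=-\int wM\operatorname{Re}v+O_*(t^{5/4})\|(\psi,v)\|.\tag{5.5}$$

**Second variation.** For $1\le l\le2n_i$, define
$$\ell_{il}(\psi)=\int_{\mathbb R}(\psi\circ\tau_i)(\beta_l-\beta_0)\,dX.$$
Let $\mathcal H_\omega\subset\mathcal H$ be the common kernel of these $2N$ functionals, and take $(\psi,v)\in\mathcal H_\omega$.

Let $\nu_i=\tau_i\circ c_1^{-1}$, a Möbius map of the disc, and put $\psi_i=\psi\circ\nu_i$. By (5.1), (5.2) and Möbius invariance, the second variation of the first term in (2.3) is
$$H(\psi)=\|\psi\|^2-\frac1{4\pi}\iint|[g]|^2[\psi]^2d\mu=\|\psi\|^2-\sum_iT_{S_i}(\psi_i)+O_*(t)\|\psi\|^2.$$

To localize, let $r_0=1-t^{1/2}$ and $\tilde\psi_i(x)=P\psi_i(r_0x)$. Fourier series show that $\|\psi_i-\tilde\psi_i\|_{L^2}\le Ct^{1/4}\|\psi\|$. Since $\ell_l(\psi_i)=0$, Lemma 2.2 applied to $\tilde\psi_i$ gives
$$T_{S_i}(\psi_i)\le(1-c_0)\int_{\nu_i(\{|z|<r_0\})}|\nabla P\psi|^2+Ct^{1/4}\|\psi\|^2.$$
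The domain of integration lies in $B_{C\sqrt t}(x_i)$, so these domains are disjoint. Summing over $i$, we get $H(\psi)\ge\frac{c_0}2\|\psi\|^2$ for large $k$.

With $\dot u=P(ig\psi)+v$, the second variation of the potential is
$$\int w\Big(2(u_0\cdot\dot u)^2-(1-|u_0|^2)\big(|\dot u|^2-u_0\cdot P(g\psi^2)\big)\Big).$$
Using (5.3) and (5.4) again,
$$d^2\mathcal E_g(0)(\psi,v)^2=H(\psi)+\int|\nabla v|^2+2\int w(\operatorname{Re}v)^2+O_*(t^{1/4})\|(\psi,v)\|^2.\tag{5.6}$$

**The reduced energy.** By (5.6) and the uniform bound on third derivatives, $\mathcal E_g$ is uniformly convex on a ball of $\mathcal H_\omega$ whose radius is independent of $k$. By (5.5), it has a unique critical point $(\psi_\omega,v_\omega)$ in this ball. This point is the minimizer, and
$$\|(\psi_\omega,v_\omega)\|\lesssim t.\tag{5.7}$$
The constraints are independent and depend smoothly on $\omega$. By the implicit function theorem, the minimizer is smooth in $\omega$. We define
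$$\Phi(\omega)=\mathcal E_{g_\omega}(\psi_\omega,v_\omega).$$

**Vanishing of the multipliers.** At the minimizer, the $v$-derivative of (2.3) vanishes, and the $\psi$-derivative has the form $\sum c_{jl}\ell_{jl}$. By phase invariance, this also holds on constant $\psi$.

Let $\partial$ be one of the $2N$ derivatives $h_i\partial_{s_i}$, $h_i\partial_{h_i}$, $\partial_{S_i}$. Differentiating the constraints, we find
$$\partial\Phi=\sum_{j,l}c_{jl}\big(\ell_{jl}(\partial\theta)-(\partial\ell_{jl})(\psi_\omega)\big).$$
In the coordinate $X=\tau_i^{-1}(x)$, the derivative $h_i\partial_{h_i}$ acts as a dilation. The derivative $h_i\partial_{s_i}$ acts as a unit translation, up to smooth errors $O(t)$ on bounded sets. Thus $\partial\ell_{jl}$ is integration of $\psi\circ\tau_j$ against a bounded function with zero integral and support in $[0,5]$. By Poincaré's inequality and (5.7), $(\partial\ell_{jl})(\psi_\omega)=O_*(t)$.

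If $\partial$ belongs to a site $i\ne j$, then $\partial\theta=O_*(t)$ near $x_j$. The matrix multiplying $(c_{jl})$ is therefore block diagonal up to $O_*(t)$. Its blocks are uniformly invertible by the last assertion of Lemma 2.2.

At a critical point of $\Phi$, all the $c_{jl}$ must vanish. Then $(\psi_\omega,v_\omega)$ is critical on $\mathcal H$, and Section 2.1 gives the required solution. ∎

### 5.2 Proof of Proposition 4.2

**The correction.** Insert (5.5) and (5.6) in Taylor's formula. For a lower bound on $\Phi$, use (5.7) and $H\ge0$. For an upper bound, test with $(0,L^{-1}(wM))$. Together with (5.3), this gives
$$\Phi=D(g)+\frac14\int wM^2-\frac12\int wM\,L^{-1}(wM)+O_*(t^{9/4}).\tag{5.8}$$

**The Dirichlet term.** If $i,j,l$ are distinct, then (5.1) gives
$$\iint e_ie_je_l\,d\mu\lesssim\iint\delta_{ij}(x)\delta_{ij}(y)\big(\delta_l(x)+\delta_l(y)\big)|dx||dy|\lesssim t^3.$$
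By Lemma 2.1 and (5.2),
$$D(g)=\pi N-\frac1{4\pi}\sum_{i\text{ even},\ j\text{ odd}}\iint e_i^2e_j^2\,d\mu+O_*(t^3).$$

Choose arcs $J_i$ centered at $x_i$, of length $c/k$ and at mutual distances at least $c/k$. If neither $x$ nor $y$ lies in $J_i$, then $e_i\lesssim t|x-y|$. This region contributes $\lesssim t^2\int\delta_j^2\lesssim t^3$. The same holds with $i$ and $j$ exchanged. Only $J_i\times J_j$ and $J_j\times J_i$ remain, and their contributions are equal.

On $J_i\times J_j$ we have
$$e_i^2=|B_i(x)-1|^2+O_*(t\delta_i(x)),\qquad e_j^2=|B_j(y)-1|^2+O_*(t\delta_j(y)),$$
$$|x-y|^{-2}=|x_i-x_j|^{-2}+O_*\big(|x-x_i|+|y-x_j|\big).$$
Since $\delta_i(x)|x-x_i|\le t$, the last formula in (3.1) yields
$$D(g)=\pi N-8\pi\sum_{i\text{ even},\ j\text{ odd}}\frac{a_ia_j}{|x_i-x_j|^2}+O_*(t^3).\tag{5.9}$$

**The potential terms.** From (3.2) we get $\|m_i-2a_i\mathsf P_{x_i}\|_{L^{4/3}}\lesssim t^{3/2}$ and, for $i\ne j$,
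$$\int wm_im_j=4a_ia_j\int w\mathsf P_{x_i}\mathsf P_{x_j}+O_*(t^3).$$
The operator $L^{-1}$ is bounded from $L^{4/3}$ to $L^4$. Using (3.3), the two integral terms in (5.8) add up to
$$2\pi\sum_iw(x_i)a_i^2\Big(\log\frac1{a_i}+V(S_i)\Big)+\sum_ia_i^2R_1(x_i)+\sum_{i\ne j}a_ia_jK(x_i,x_j)+O_*(t^{5/2}).\tag{5.10}$$
Here $R_1(x)=\frac14R_0(x)-2\int w\mathsf P_xL^{-1}(w\mathsf P_x)$ is smooth, by Lemma 3.1.

**Conclusion.** By (2.1), $w(x_i)a_i^2=\varepsilon^{-2}h_i^2$. Moreover, the function
$$\frac{4\sin^2((s-s')/2)\,|\gamma'(s)||\gamma'(s')|}{|\gamma(s)-\gamma(s')|^2}$$
is smooth, symmetric and equal to one on the diagonal. It therefore differs from one by a smooth multiple of $\sin^2((s-s')/2)$. Hence
$$\frac{4a_ia_j}{|x_i-x_j|^2}=h_ih_j\big(f(s_j-s_i)+\tilde f(s_i,s_j)\big),$$
with $\tilde f$ smooth and symmetric. Substituting in (5.8), (5.9) and (5.10) proves the proposition. ∎

### 5.3 Proof of Proposition 4.3

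We first show that, for each coordinate $p$ and each $n\ge1$,
$$|\partial_p^n\Phi|\le C_nk^{C_n}\qquad\text{on }\mathcal A_k.\tag{5.11}$$
Differentiating $g_\omega$ directly in $s_i$ would produce powers of $1/t$. We avoid this by moving the disc together with the bubble.

Fix $\omega$, and let $\omega(p)$ be obtained by adding a small number $p$ to one coordinate of site $i$. If this is a shape coordinate, put $\Theta_p=\mathrm{id}$. Otherwise consider the Möbius maps $\tau_i(p)\circ\tau_i(0)^{-1}$. They do not depend on $t$, and their derivatives in $p$ and $z$ are bounded. Cutting off their generating vector field gives diffeomorphisms $\Theta_p$ of $\overline{\mathbb D}$ such that:

- $\Theta_0=\mathrm{id}$, and $\Theta_p$ agrees with the Möbius map on $B_{c/k}(x_i)$;
- $\Theta_p=\mathrm{id}$ outside $B_{3c/k}(x_i)$, a ball at distance at least $c/k$ from all other sites;
- each derivative of $\Theta_p(z)$ at $p=0$ is $\lesssim1$.

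Substitute $(\psi\circ\Theta_p^{-1},v\circ\Theta_p^{-1})$ in (2.3). Each constraint $\ell_{jl}$ is supported within distance $Ct$ of $x_j$, so the constraints become independent of $p$. The functional becomes
$$\frac1{2\pi}\iint\big(1-\cos[\theta+\vartheta_p+\psi]\big)J_p\,d\mu+\frac12\int A_p\nabla v\cdot\nabla v+\frac14\int w_p\big(1-|P_p(ge^{i(\vartheta_p+\psi)})+v|^2\big)^2.$$
Here $A_p$ and $w_p$ are the coefficients given by the change of variables, $P_p$ is the transported Poisson operator, and
$$\vartheta_p=\theta_{\omega(p)}\circ\Theta_p-\theta_\omega,\qquad J_p=\frac{|\Theta_p'(x)||\Theta_p'(y)|\,|x-y|^2}{|\Theta_p(x)-\Theta_p(y)|^2}.$$

At $p=0$, each $p$-derivative of $A_p$, $w_p$ and $J_p$ is $\lesssim1$. The same is true for the quotients
$$\frac{|\Theta_p(z)-\Theta_p(y)|^2}{|z-y|^2},\qquad\frac{1-|\Theta_p(z)|^2}{1-|z|^2}.$$
Consequently, each $p$-derivative of the kernel of $P_p$ is $\lesssim\mathsf P_y(z)$.

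Each $p$-derivative of $\vartheta_p$ is $\lesssim1$ in $H^{1/2}\cap L^\infty$. For a shape coordinate, this follows from Möbius invariance. For the other coordinates it holds even in $C^1$. Indeed, the contribution of $B_i$ cancels exactly on $B_{c/k}(x_i)$, and the other bubbles are not moved near their own sites. At distance at least $c/k$ from its site, all derivatives of a bubble are $\lesssim1$.

Thus every derivative of the transformed functional in $(p,\psi,v)$ is $\lesssim1$ at $(0,\psi_\omega,v_\omega)$. Its Hessian on the fixed space $\mathcal H_\omega$ has a uniformly bounded inverse. The implicit function theorem gives a branch of constrained critical points whose derivatives at $p=0$ are $\lesssim1$.

Undo the change of variables, and rotate the phase to restore zero mean. By uniqueness, the branch becomes $(\psi_{\omega(p)},v_{\omega(p)})$. Its energy is $\Phi(\omega(p))$, which proves (5.11).

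The function $F$ also satisfies (5.11), by Lemma 3.1. Let $\phi$ be the restriction of $\Phi-\pi N-2\pi F$ to a coordinate interval of length $k^{-2}$ centered at $\omega$. Then $\|\phi\|_\infty\lesssim t^{9/4}$ and $\|\phi^{(18)}\|_\infty\lesssim1$. The interpolation inequality on an interval gives
$$\|\phi'\|_\infty\le C\Big(k^2\|\phi\|_\infty+\|\phi\|_\infty^{17/18}\|\phi^{(18)}\|_\infty^{1/18}\Big)\lesssim t^{17/8}.\qquad∎$$
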